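\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}

\title{Generalized Ramsey numbers of cycles to within one colour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r(K_n,C_{[k,\ell]},3)$ be the least number of colours in an edge-colouring of $K_n$ in which every cycle of length between $k$ and $\ell$ has at least three colours. Lane and Morrison, and independently Bal, Bennett, Heath, and Zerbib, showed that this number is $n/(k-2)+o(n)$ for fixed $3\le k\le\ell$. We prove that for all large $n$ it equals $\lceil\frac{n-1}{k-2}\rceil$ or $\lceil\frac{n-1}{k-2}\rceil+1$. Both values occur for every $k$, and we find the exact value in more than two thirds of the residue classes modulo $(k-1)(k-2)$, including all multiples of $k-1$. This answers two questions of Lane and Morrison.
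\end{abstract}

\section{Introduction}

By Ramsey's theorem, a bounded number of colours on the edges of a large complete graph forces a monochromatic copy of any fixed graph. Generalized Ramsey theory asks how many colours it takes to make every copy colourful instead. Given a graph $G$ and a family of graphs $\mathcal F$, an \emph{$(\mathcal F,j)$-colouring} of $G$ is an edge-colouring in which each copy of a member of $\mathcal F$ has at least $j$ colours. The \emph{generalized Ramsey number} $r(G,\mathcal F,j)$ is the least number of colours in such a colouring. We write $r(G,F,j)$ when $\mathcal F=\{F\}$, and we put $C_{[k,\ell]}:=\{C_k,\dots,C_\ell\}$.

These numbers go back to Erd\H{o}s and Shelah \cite{Erdos}. They were studied systematically by Erd\H{o}s and Gy\'arf\'as \cite{EG} and by Axenovich, F\"uredi, and Mubayi \cite{AFM}. Joos and Mubayi \cite{JM} showed that $r(K_n,C_4,3)=n/2+o(n)$, and two groups independently extended this to longer cycles.

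\begin{theorem}[Lane, Morrison \cite{LM}; Bal, Bennett, Heath, Zerbib \cite{BBHZ}]\label{thm:old}
If $3\le k\le\ell$ are fixed, then $r(K_n,C_{[k,\ell]},3)=n/(k-2)+o(n)$.
\end{theorem}

Joos, Mubayi, and Smith \cite{JMS} later streamlined the method, and Bal and Bennett \cite{BB} made progress on the bipartite analogue. These arguments colour almost all edges efficiently and then spend $n^{1-\alpha}$ extra colours on the rest, for a small $\alpha>0$. Lane and Morrison \cite[Section 5]{LM} asked whether $r(K_n,C_k,3)=n/(k-2)+O(1)$, and whether $r(K_n,C_k,3)=(n-1)/(k-2)$ infinitely often. Our main result answers both questions affirmatively for every $k$.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $3\le k\le\ell$ be fixed. For all sufficiently large $n$,
\[
\left\lceil\frac{n-1}{k-2}\right\rceil\le r(K_n,C_{[k,\ell]},3)\le\left\lceil\frac{n-1}{k-2}\right\rceil+1,
\]
and the lower bound is attained whenever $k-1$ divides $n$.
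\end{restatable}

For most $n$ we can say which value is correct. Throughout the paper, let
\[
q:=k-1,\qquad R:=\left\lceil\frac{n-1}{q-1}\right\rceil,\qquad t:=(q-1)R-(n-1),\qquad u:=q\left\lceil\frac nq\right\rceil-n .
\]
Thus $0\le t\le q-2$ and $0\le u\le q-1$, and the pairs $(t,u)$ correspond bijectively to the residues of $n$ modulo $q(q-1)$.

\begin{restatable}{theorem}{exactthm}\label{thm:exact}
Let $3\le k\le\ell$ be fixed and let $n$ be sufficiently large.
\begin{enumerate}[label=(\alph*)]
\item If $u\le t$, then $r(K_n,C_{[k,\ell]},3)=R$.
\item If $u>t$ and $q-(u-t)<(t-1)\lfloor t/(u-t)\rfloor$, then $r(K_n,C_{[k,\ell]},3)=R$.
\item If $u>t$ and $u(q-u)\ge t(q-1)$, then $r(K_n,C_{[k,\ell]},3)=R+1$.
\end{enumerate}
\end{restatable}

Part (a) covers half of the $q(q-1)$ residue classes, and part (c) covers at least $\sum_u u(q-u)/(q-1)=q(q+1)/6$ others. In particular, both bounds in Theorem~\ref{thm:main} are sharp for every $k$ and $\ell$. For $k\in\{3,4\}$ all classes are covered. For larger $k$ some remain undecided; see Section~\ref{sec:concl}.

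\begin{restatable}{corollary}{exactcor}\label{cor:exact}
Let $3\le k\le\ell$ be fixed and let $n$ be sufficiently large. Then $r(K_n,C_{[k,\ell]},3)=\frac{n-1}{k-2}$ if and only if $n\equiv k-1\pmod{(k-1)(k-2)}$. Moreover, for $\ell\ge4$,
\[
r(K_n,C_{[4,\ell]},3)=\begin{cases}\lfloor n/2\rfloor,&n\equiv0,2,3\pmod 6,\\ \lfloor n/2\rfloor+1,&n\equiv1,4,5\pmod 6.\end{cases}
\]
\end{restatable}

When $t=u=0$, our colouring is a resolvable Steiner system $S(2,q,n)$ in which no two parallel classes contain a short cycle. Without the condition on cycles, such systems were constructed by Ray-Chaudhuri and Wilson \cite{RW}. Steiner systems of high girth, without resolvability, are due to Kwan, Sah, Sawhney, and Simkin \cite{KSSS} for triples and to Delcourt and Postle \cite{DPgirth} in general. For $q=2$, Meszka \cite{Meszka} constructed one-factorizations avoiding any one given cycle length.

The proof combines conflict-free hypergraph matchings \cite{DP,GJKKL} with absorption, following the plan of Delcourt and Postle \cite{DPrefined,DPgirth}. We reserve a sparse random graph, arrange that any leftover in it can be divided into bounded pieces, and give each possible piece an absorber. Their absorbers are built for clique decompositions of complete hypergraphs. Here the colours play a special role and have their own divisibility conditions, so we construct the pieces and absorbers afresh. Also, we do not embed the absorbers in advance. One conflict-free matching selects the absorbers and the monochromatic cliques together, which reduces the control of short cycles to a deterministic count.

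Section~\ref{sec:matchings} states the matching theorem. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, with one calculation deferred to Appendix~\ref{app}. Theorem~\ref{thm:exact} and Corollary~\ref{cor:exact} are proved in Section~\ref{sec:exact}, and Section~\ref{sec:concl} contains open problems.

\section{Conflict-Free Hypergraph Matchings with Reserves}\label{sec:matchings}

We use the ``forbidden submatchings with reserves'' theorem of Delcourt and Postle, in the form given in \cite[Theorem 2.10]{DPgirth}. A closely related result is proved in \cite{JMS}. Informally, an almost regular hypergraph $\cH_1$ covers most of a set $P$, and a sparser hypergraph $\cH_2$ covers the rest.

For a hypergraph $\cH$ we use the following notation.
\begin{itemize}
\item $\Delta_i(\cH)$ is the largest number of edges containing a common set of $i$ vertices.
\item $\cH^{(s)}$ consists of the edges of $\cH$ of size $s$.
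\item A \emph{conflict system} for $\cH$ is a hypergraph $\cC$ on vertex set $E(\cH)$ whose edges are matchings of $\cH$ of size at least two. A matching is \emph{$\cC$-free} if it contains no edge of $\cC$.
\end{itemize}

\begin{theorem}[Delcourt, Postle]\label{thm:DP}
For all integers $\kappa,g\ge2$ and all $\beta\in(0,1)$ there exist $d_0$ and $\alpha>0$ such that the following holds for $d\ge d_0$. Let $\cH_1$ be a $\kappa$-uniform hypergraph and let $\cH_2$ be a hypergraph with edges of size at most $\kappa$. Suppose that each edge of $\cH_2$ has exactly one vertex in $P:=V(\cH_1)\cap V(\cH_2)$. Let $\cC$ be a conflict system for $\cH:=\cH_1\cup\cH_2$ with edges of size at most $g$. Suppose that
\begin{enumerate}
\item[(H1)] in $\cH_1$, all degrees are at most $d$ and all vertices of $P$ have degree at least $d-d^{1-\beta}$;
\item[(H2)] in $\cH_2$, vertices of $P$ have degree at least $d^{1-\alpha}$ and all others have degree at most $d$;
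\item[(H3)] $\Delta_2(\cH)\le d^{1-\beta}$;
\item[(C1)] $\Delta_1(\cC^{(s)})\le\alpha d^{s-1}\log d$ for $2\le s\le g$;
\item[(C2)] $\Delta_i(\cC^{(s)})\le d^{s-i-\beta}$ for $2\le i<s\le g$;
\item[(C3)] $\Delta_1(\cC^{(2)})\le d^{1-\beta}$.
\end{enumerate}
Then $\cH$ has a $\cC$-free matching that covers $P$.
\end{theorem}

In place of (C3), the original statement bounds the ``$2$-codegrees'' and ``common $2$-degrees'' by $d^{1-\beta}$. Both are at most $\Delta_1(\cC^{(2)})$, so the version above is a special case.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We recall the statement.
\mainthm*

A $(C_k,3)$-colouring of $K_n$ has no monochromatic path on $k$ vertices, since one more edge closes such a path to a $k$-cycle. As in \cite{LM}, the lower bound therefore comes from the Tur\'an number of a path.

\begin{theorem}[Faudree, Schelp \cite{FS}]\label{thm:FS}
An $n$-vertex graph with no path on $q+1$ vertices has at most $\frac12\big((q-1)n-u(q-u)\big)$ edges. If $q\ge4$ and $u=q-1$, then the only extremal graph consists of disjoint copies of $K_q$ and one isolated vertex.
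\end{theorem}

For the upper bound we treat the colours as additional vertices. In the graphs that we decompose, each vertex has a \emph{type}, either \emph{point} or \emph{colour}, and no two colours are adjacent. All maps between such graphs preserve types. We identify a graph with its edge set. Let $V$ be a set of $n$ points, let $C$ be a set of $R$ colours, and let $K$ be the graph on $V\cup C$ containing all pairs that meet $V$.

A \emph{block} is a set of $q$ points and one colour, which we also view as a clique. A \emph{partial block of defect $j$}, where $1\le j<q$, has $q-j$ points and one colour. The \emph{charge} of a graph $F$ is the vector $\chi(F)$ with coordinates
\[
\chi_v(F):=d^{\mathrm{pt}}_F(v)-(q-1)d^{\mathrm{col}}_F(v)\in\mathbb Z,\qquad \chi_c(F):=d_F(c)\bmod q\in\mathbb Z/q\mathbb Z
\]
at points $v$ and colours $c$. Here $d^{\mathrm{pt}}_F$ and $d^{\mathrm{col}}_F$ count the neighbours of each type. We call $F$ \emph{divisible} if $\chi(F)=0$. Charge is additive over edge-disjoint unions, and blocks are divisible.

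An \emph{alternating path} of length $j\ge1$ consists of distinct points $v_0,\dots,v_j$, its \emph{joints}, and distinct blocks or partial blocks $Q_1,\dots,Q_j$, such that $v_{i-1},v_i\in Q_i$ and the colours of the $Q_i$ alternate between two different values. Its \emph{ends} are $v_0$ and $v_j$. An \emph{alternating cycle} is defined in the same way, except that $v_0=v_j$ and $j\ge4$ is even. Fix $g:=\max\{\ell,4\}$ and call an alternating cycle \emph{short} if its length is at most $g$.

The main work lies in the following lemma, which is proved in Subsection~\ref{sub:proof}.

\begin{lemma}\label{lem:complete}
For each fixed $M$, the following holds for all sufficiently large $n$. Let $\cE$ be a family of edge-disjoint partial blocks in $K$ such that
\begin{enumerate}[label=(\Roman*)]
\item every vertex lies in at most $M$ members of $\cE$;
\item $\cE$ has no short alternating cycle;
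\item the graph $G$ obtained from $K$ by deleting the edges of all members of $\cE$ is divisible.
\end{enumerate}
Then $G$ has a decomposition $\cD$ into blocks such that $\cD\cup\cE$ has no short alternating cycle.
\end{lemma}

The next lemma supplies the partial blocks.

\begin{lemma}\label{lem:partial}
Suppose that $u=0$, or that the hypothesis of Theorem~\ref{thm:exact}(b) holds. If $n$ is sufficiently large, then there is a family $\cE$ as in Lemma~\ref{lem:complete}, with $M$ depending only on $q$.
\end{lemma}

\begin{proof}
We have $\chi_v(K)=-t$ and $\chi_c(K)\equiv-u$, while a partial block of defect $j$ has charge $-j$ at each of its vertices. So (III) says that the defects sum to $t$ at each point and to $u$ modulo $q$ at each colour. If $t=0$, then $u=0$ and we take $\cE=\emptyset$.

Otherwise, we first choose only the colour and defect of each partial block. A partial block of defect $j$ produces $q-j$ \emph{slots} of value $j$, and we distribute the slots so that each point receives total value $t$. We use two kinds of \emph{packets} of partial blocks, in each of which all members have the same colour and the defects sum to $q$. The first kind has $q$ members of defect $1$ and total slot value $q(q-1)$. The second has one member of defect $2$ and $q-2$ members of defect $1$, and total slot value $q(q-1)-2$.

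If $t=1$, then $u=0$ and $q(q-1)$ divides $n$. We take $n/(q(q-1))$ packets of the first kind and give one slot to each point.

Now let $t\ge2$, so that $q\ge4$. If $u>t$, begin by giving each colour one partial block of defect $t$ and one of defect $u-t$. Put the slots of the former on distinct points, and those of the latter on further points, up to $\lfloor t/(u-t)\rfloor$ on each. By hypothesis this occupies at most
\[
R(q-t)+\frac{R(q-(u-t))}{\lfloor t/(u-t)\rfloor}+1\le R(q-1)-\Omega(n)
\]
points. If $u=0$, skip this step. In both cases $\Omega(n)$ points are still free, so the total value $\Sigma$ that remains to be supplied is $\Theta(n)$. Modulo $2$ we have $tn\equiv(q-1)Rn$ and $j(q-j)\equiv(q-1)j$, and hence $\Sigma\equiv(q-1)R(n+u)\equiv0$. We can therefore choose an integer $x=\sqrt n+O(1)$ such that $q(q-1)$ divides $\Sigma+2x$. Take $(\Sigma+2x)/(q(q-1))$ packets, exactly $x$ of them of the second kind. Put the new slots of value $2$ on distinct free points, and use those of value $1$ to bring every point up to $t$.

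Spread the packets evenly over the colours. It remains to assign $q-j$ slots of value $j$ to each partial block of defect $j$. An assignment defines an incidence multigraph $I$ of bounded degree between the partial blocks and $V\cup C$. Choose one that maximizes the girth $\gamma$ of $I$ and, subject to this, has the fewest cycles of length $\gamma$.

Suppose that $\gamma\le2g$. A shortest cycle contains an edge $Qv$ with $v$ a point. Every slot value in use occurs $\Omega(\sqrt n)$ times, so some edge $Q'v'$ with the same value is at distance more than $2g$ from $Qv$. Replace these two edges by $Qv'$ and $Q'v$. A cycle through exactly one new edge has length more than $2g$, and a cycle through both has length at least $2\gamma$. This contradicts our choice. Thus $\gamma>2g$. It follows that each partial block has distinct points, that the partial blocks are edge-disjoint, and that (II) holds.
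\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:FS}, each colour class has at most $(q-1)n/2$ edges, so at least $R$ colours are needed.

\begin{claim}\label{clm:colouring}
Under the hypothesis of Lemma~\ref{lem:partial}, we have $r(K_n,C_{[k,\ell]},3)\le R$.
\end{claim}

\begin{proof}[Proof of Claim]
Take $\cE$ and $\cD$ from Lemmas~\ref{lem:partial} and~\ref{lem:complete}. Give each pair of points the colour of the member of $\cD\cup\cE$ that contains it. Each pair consisting of a point and a colour also lies in exactly one member, so every colour class is a disjoint union of cliques on at most $k-1$ points. In particular, no cycle of length at least $k$ is monochromatic.

For colours $a\ne b$, form the bipartite graph whose nodes are the members of $\cD\cup\cE$ with these colours, where each point is an edge joining the two members that contain it. This graph is simple. If a cycle of length at most $\ell$ in $K_n$ has exactly the colours $a$ and $b$, then the points at which its colour changes form a closed trail in the bipartite graph. This trail contains a cycle, which gives a short alternating cycle in $\cD\cup\cE$, a contradiction.
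\end{proof}

This proves the theorem when $q$ divides $n$. In general, apply that case to $n+u$ and delete $u$ vertices. We obtain
\begin{equation}\label{eq:roundup}
r(K_n,C_{[k,\ell]},3)\le\left\lceil\frac{n+u-1}{q-1}\right\rceil=R+\left\lceil\frac{u-t}{q-1}\right\rceil\le R+1,
\end{equation}
as required.
\end{proof}

\subsection{Absorbers}

A \emph{path system} is a nonempty collection of alternating paths, no two of which have a joint or a block in common, that together use at most two colours and at most $g$ blocks. The following property will control how an absorber interacts with blocks outside it.

\begin{definition}
Let $\cD$ be a family of edge-disjoint blocks, and let some vertices be designated as \emph{roots}. We call $\cD$ \emph{safe} if
\begin{enumerate}[label=(S\arabic*)]
\item $\cD$ has no short alternating cycle;
\item if all ends of a path system in $\cD$ are roots and at most one of its colours is not a root, then exactly one of its blocks has a colour that is not a root.
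\end{enumerate}
\end{definition}

A \emph{switch} replaces an edge set $F$ by an edge set $F'$ in one of two ways.
\begin{itemize}
\item In a \emph{star switch}, $F=\{vx:x\in N\}$ and $F'=\{v'x:x\in N\}$, where $|N|=q$ and $N\cup\{v\}$, $N\cup\{v'\}$ are distinct blocks.
\item In a \emph{$2$-switch}, $F=\{vx,v'y\}$ and $F'=\{v'x,vy\}$, where $v,v',x,y$ are distinct points.
\end{itemize}
The \emph{roots} of the switch are the vertices of $F\cup F'$. The next construction adapts the transformers of Barber, K\"uhn, Lo, and Osthus \cite{BKLO} and the girth boosters of \cite{DPgirth}.

\begin{lemma}\label{lem:switch}
For every switch there is a graph $T$, with no edge between two roots, such that $T\cup F$ and $T\cup F'$ both have safe decompositions into blocks.
\end{lemma}

\begin{proof}
Take a $q$-regular bipartite graph $\Lambda$ of girth at least $g+3$ (see \cite{ES}), with parts $\Lambda_1$ and $\Lambda_2$. We use its edges as vertices, and identify each node with the set of its $q$ edges. If $v,v'$ are colours, all edges of $\Lambda$ are points. If $v,v'$ are points, the edges of one perfect matching are colours and the others are points.

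For a star switch, delete one node of $\Lambda_2$ and identify its $q$ elements with those of $N$. These elements stay in their nodes of $\Lambda_1$. For a $2$-switch, choose an edge of $\Lambda$ that is a point, and replace it by $x$ in its node of $\Lambda_1$ and by $y$ in its node of $\Lambda_2$. Two remaining nodes are \emph{adjacent} if they still intersect, and a node is \emph{marked} if it contains a root. Each marked node contains just one root, and distinct marked nodes are at distance more than $g$.

Let $T$ consist of all pairs within the remaining nodes and all edges from $\{v,v'\}$ to non-roots. The blocks $S\cup\{v\}$ for $S\in\Lambda_1$ and $S\cup\{v'\}$ for $S\in\Lambda_2$ decompose $T\cup F$. Exchanging $v$ and $v'$ gives a decomposition of $T\cup F'$. By symmetry it suffices to show that the first is safe.

If $v,v'$ are colours, then alternating paths and cycles follow paths and cycles of nodes. Hence there is no short alternating cycle, and no path system has all its ends at roots.

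Suppose that $v,v'$ are points. Each non-root colour $b$ lies in exactly two blocks $S_b\cup\{v\}$ and $S_b'\cup\{v'\}$, where $S_b$ and $S_b'$ are adjacent. There is at most one root colour $c$, and it lies in a single block, whose node $S_c$ is marked. An alternating cycle must therefore consist of the four blocks of two non-root colours $a,b$. Then $S_aS_a'S_bS_b'$ is a $4$-cycle of $\Lambda$, which is impossible. This proves (S1).

Consider a path system as in (S2). The block of colour $c$ contains only one root point, so the system uses a non-root colour $b$. Suppose that it uses both blocks of colour $b$. Each of them has a joint outside $\{v,v'\}$, which is either an end or a joint of the block of colour $c$. So each of $S_b,S_b'$ is marked or adjacent to $S_c$. They are not both adjacent to $S_c$, since $\Lambda$ is bipartite. Hence two distinct marked nodes are at distance at most two, a contradiction.
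\end{proof}

\begin{lemma}\label{lem:absorber}
For every divisible graph $L$ there is a graph $A$, in which $V(L)$ is independent, such that $A$ and $A\cup L$ have decompositions into blocks that are safe with root set $V(L)$.
\end{lemma}

We call $A$ an \emph{absorber} for $L$.

\begin{proof}
We transform $L$ into vertex-disjoint blocks by switches. First treat the vertices $v$ of $L$ in turn. By divisibility, the current neighbourhood of $v$ can be partitioned into sets $N$ such that $N\cup\{v\}$ is a block. For each $N$, apply a star switch with a fresh vertex $v'$. This preserves divisibility. At the end all edges of $L$ have been removed, and we discard the isolated vertices. Every colour now has $q$ neighbours, and every point is adjacent to one colour and $q-1$ points.

The neighbourhoods of the colours partition the points into $q$-sets. Any two simple graphs on the same vertex set with the same degrees are connected by $2$-switches through simple graphs \cite[Theorem 1.3.33]{West}. We use this to turn the $(q-1)$-regular graph on the points into the union of the cliques on these $q$-sets. Just before each $2$-switch, we replace each of its vertices $v,v'$ by a fresh one, using a star switch. As a result, no switch creates an edge that has appeared before. The last graph is a union of vertex-disjoint \emph{final blocks}, which avoid $V(L)$.

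For each switch $\sigma$, take a graph $T_\sigma$ from Lemma~\ref{lem:switch} whose non-roots are fresh. Call these vertices \emph{private to $\sigma$}. Let $A$ consist of all the $T_\sigma$ and all edges created by switches. Then $V(L)$ is independent in $A$. To decompose $A$, combine each $T_\sigma$ with the edges that $\sigma$ creates. To decompose $A\cup L$, combine each $T_\sigma$ with the edges that $\sigma$ removes, and add the final blocks.

Fix either decomposition. A short alternating cycle must use a block of some switch $\sigma$, and by (S1) for $\sigma$ it also uses a block outside $\sigma$. So at most one of its colours is private to $\sigma$. Its maximal runs of blocks from $\sigma$ form a path system whose ends are roots of $\sigma$. By (S2) for $\sigma$, exactly one block of the cycle has a colour private to $\sigma$. This is impossible, as each colour of an alternating cycle occurs at least twice. Thus (S1) holds.

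Now take a path system as in (S2), with root set $V(L)$. A block at one of its ends is not final, so it belongs to some switch $\sigma$. Again the maximal runs in $\sigma$ form a path system whose ends are roots of $\sigma$, with at most one private colour. So exactly one block has a colour private to $\sigma$. This colour is the only colour of the system outside $V(L)$, which proves (S2).
\end{proof}

\subsection{Dividing the leftover into pieces}

For the rest of this section, let $\cE$ and $G$ be as in Lemma~\ref{lem:complete}. Two distinct vertices are \emph{close} if their distance in $K\setminus G$ is at most $g$. Each vertex is close to $O(1)$ others, and every edge of $K$ whose ends are not close belongs to $G$. The next lemma plays the role of the refiners of \cite{DPrefined}.

\begin{lemma}\label{lem:pieces}
There is $m_0=m_0(q)$ such that the following holds for each fixed $\delta\in(0,1)$ and large $n$. Let $X\subseteq G$ have maximum degree at most $3n^{1-\delta}$ and contain no close pair. Then there are a graph $Y\subseteq G\setminus X$ and a family $\cL$ of nonempty divisible subgraphs of $X\cup Y$, called \emph{pieces}, such that
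\begin{enumerate}[label=(P\arabic*)]
\item each piece has at most $m_0$ vertices, no two of which are close;
\item each vertex lies in $O(n^{1-\delta/2})$ pieces, and each pair of vertices lies in $O(1)$ pieces;
\item for every divisible $L\subseteq X$, the graph $L\cup Y$ is an edge-disjoint union of pieces.
\end{enumerate}
\end{lemma}

Taking $L=\emptyset$ shows that $Y$ is divisible and has maximum degree $o(n)$.

\begin{proof}
We first build $Y$ using \emph{new} vertices, and afterwards map these to the \emph{old} vertices $V\cup C$. Call a charge vector \emph{even} if it is twice another vector. For a graph $F$, let $F^*:=F$ if $q$ is even, and let $F^*$ be the subgraph induced on the points if $q$ is odd. The definition of charge gives three facts. If $F$ is divisible, then all degrees in $F^*$ are even. Every cycle in $F^*$ has even charge. Every edge of $F\setminus F^*$ has even charge.

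\medskip\noindent\emph{Generating the cycles.}
Identify the old vertices with distinct binary strings of a common length $O(\log n)$. Call an ordered pair $(x,y)$ \emph{relevant} if $xy\in X^*$, or if $x=y$ is a non-isolated vertex of $X^*$. Introduce a new point $z_{\sigma,\tau}$ whenever there is a relevant pair $(x,y)$ such that $\sigma$ is a prefix of $x$ and $\tau$ is a prefix of $y$. Empty and full prefixes are allowed. Write $\sigma^-$ for a nonempty string $\sigma$ with its last digit deleted. Join $z_{\sigma,\tau}$ to $z_{\sigma^-,\tau}$ and to $z_{\sigma,\tau^-}$ when these are defined, so that each relevant pair spans a grid. Join each old vertex $x$ to all points $z_{x,\tau}$ and $z_{\sigma,x}$. Let $X^+$ consist of these edges together with $X$.

Let $\cS$ consist of the unit squares of the grids, the triangles $xz_{x,\tau}z_{x,\tau^-}$ and $xz_{\sigma,x}z_{\sigma^-,x}$, and the triangles $xyz_{x,y}$ with $xy\in X^*$. All of these cycles lie in $(X^+)^*$.

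\begin{claim}\label{clm:cycles}
Every subgraph of $X^*$ with even degrees is a sum modulo $2$ of members of $\cS$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $P_x$ be the path $x,z_{x,\emptyset},z_{x^-,\emptyset},\dots,z_{\emptyset,\emptyset}$, and define $P_x'$ in the same way with the two indices exchanged. For a relevant pair $(x,y)$, add the squares of its grid, the triangles joining $x$ to the side with first index $x$, and those joining $y$ to the side with second index $y$. The sum is $xz_{x,y}+yz_{x,y}+P_x+P_y'$. The case $x=y$ shows that $P_y+P_y'$ is in the span of $\cS$. Adding this and the triangle $xyz_{x,y}$ shows that $xy+P_x+P_y$ is in the span for each $xy\in X^*$. When we sum over a graph with even degrees, the paths cancel.
\end{proof}

\noindent\emph{Moving charge.}
Let $e$ be a pair of vertices, not both colours. Complete $e$ to a block with fresh vertices and delete the edge $e$. The resulting graph has charge $-\chi(e)$. Replacing each of its edges in the same way gives a graph of charge $\chi(e)$. (These are the anti-edges and fake edges of \cite{DPrefined}.) Write $\one_x$ for the unit vector at $x$. For a point $v$, a colour $c$ and fresh points $z,z'$, we have
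\[
2\one_v=\chi(vz)+\chi(vz')-\chi(zz'),\qquad 2\one_c=2\chi(zc)+(q-1)\cdot2\one_z.
\]
So every integer multiple of $\chi(e)$ or $2\one_x$ is the charge of a graph that uses only $e$ or $x$, respectively, and fresh vertices, and in which every edge has a fresh end. For a finite set $\Xi$ of such vectors, a \emph{$\Xi$-wire} is a union of such graphs with charges $\xi$ and $-\xi$ for each $\xi\in\Xi$, using separate fresh vertices. It is divisible. For each $\xi\in\Xi\cup\{0\}$, it splits into two subgraphs with charges $\xi$ and $-\xi$.

We now form a network whose \emph{nodes} are the edges of $X^+$ and the cycles of $\cS$. Connect each cycle to each of its edges $e$ by a $\{\chi(e)\}$-wire. Next, for each vertex $x$ of $X^+$, take a graph on the nodes containing $x$ in which every set $S$ of at most half of these nodes sends out at least $|S|$ edges. Such expanders exist with degrees bounded by an absolute constant, by \cite{Bollobas} for large orders and by taking complete graphs otherwise. Along each edge of this expander, put a $\{2i\one_x:|i|\le B\}$-wire, where $B=B(q)\ge q$ is a sufficiently large integer. Let $Y$ be the union of all the wires.

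The \emph{window} of a node consists of its own vertices and those of its wires. Windows have size at most some $m_0(q)$. Let $\cL$ consist of all nonempty divisible subgraphs of $X\cup Y$ that lie within a window.

To prove (P3), let $L\subseteq X$ be divisible, and give each edge $e\in L$ to the node $e$. We will split each wire between its two nodes. Such a split transfers a chosen charge $\xi\in\Xi\cup\{0\}$ from one node to the other. By Claim~\ref{clm:cycles}, $L^*$ is the sum modulo $2$ of some $\cS'\subseteq\cS$. For each cycle in $\cS'$ and each of its edges $e$, transfer $\chi(e)$ from $e$ to the cycle. Transfer zero along the other wires between edges and cycles.

By the three facts above, every node now holds an even charge supported on its own vertices. These charges sum to $\chi(L)=0$. Each edge lies in boundedly many members of $\cS$, so all coordinates at points have absolute value at most $2B$. For a point $x$, consider the halves of the $x$-coordinates as supplies in the expander of $x$. The net supply of a set $S$ of nodes has absolute value at most $B|S|$. By the max-flow min-cut theorem, an integer flow of at most $B$ on each edge cancels all supplies. For a colour $x$, cancel the $x$-coordinates modulo $q$ along a spanning tree of its expander. After these transfers every node holds a divisible graph within its window, which proves (P3).

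\medskip\noindent\emph{Placing the new vertices.}
There are $O(n^{2-\delta}\log^2n)$ new vertices, each in $O(1)$ windows. Each old vertex lies in $O(n^{1-\delta}\log n)$ windows. Two old vertices share a window exactly when they form an edge of $X$, and then they share at most three. Let $J$ be the auxiliary graph joining any two vertices that share a window.

Map each old vertex to itself, and map the new vertices to $V\cup C$ one at a time, maintaining the following properties among the mapped vertices:
\begin{itemize}
\item edges of $J$ go to distinct pairs, each consisting of two vertices that are not close;
\item vertices with a common new neighbour in $J$ have distinct images;
\item at most $n^{1-\delta/2}$ new vertices have the same image.
\end{itemize}
The pairs used so far form a graph of maximum degree $O(n^{1-\delta/2})$. The next new vertex has $O(1)$ mapped neighbours, and their images are distinct. So the first two requirements exclude $O(n^{1-\delta/2})$ images, and the third excludes $O(n^{1-\delta/2}\log^2n)$. Since $|V|$ and $|C|$ are both $\Omega(n)$, a choice is always available. The final map is injective on each window and on the edges of $J$. The images of $Y$ and $\cL$ therefore satisfy (P1)--(P3).
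\end{proof}

\subsection{Proof of Lemma \ref{lem:complete}}\label{sub:proof}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
Fix an absorber for each divisible graph on at most $m_0$ vertices, and let $m\ge q+1$ bound the numbers of vertices of these absorbers, roots included. Put
\[
\kappa:=\binom m2+2,\qquad d:=n^{m+1},\qquad\beta:=\frac1{4(m+1)},
\]
so that $d^{-\beta}=n^{-1/4}$. Take $\alpha$ from Theorem~\ref{thm:DP}, and set $\delta:=\min\{\alpha,1\}/(2m^2+2)$ and $p:=n^{-\delta}$.

Form $X$ by including each edge of $K$ whose ends are not close independently with probability $p$. By Chernoff's inequality, we may fix $X$ with the following properties. Its maximum degree is at most $3pn$, and $\chi_v(X)=O(n^{2/3})$ for every point $v$. Any set of at most $m$ vertices has at least $p^mn/2$ common neighbours in $V$, and any set of at most $m$ points has at least $p^mR/2$ common neighbours in $C$. Take $Y$ and $\cL$ from Lemma~\ref{lem:pieces}, and let $G_0:=G\setminus(X\cup Y)$. Then $K\setminus G_0$ has maximum degree $o(n)$.

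We will cover the set $P:=G_0\cup\cL$, whose elements are edges and pieces, using two kinds of \emph{cells}.
\begin{itemize}
\item A \emph{block cell} is a block with no three pairwise close vertices. We require that either all its edges lie in $G_0$ (a \emph{main} cell), or one lies in $G_0$ and the others lie in $X$ (a \emph{reserve} cell). It has no roots. Its \emph{footprint} is its edge set, and its only \emph{state} consists of the block itself.
\item An \emph{absorber cell} for a piece $F$ is an embedding of the absorber for $F$ that fixes the roots $V(F)$ and has no two close vertices in its image. We require that either all its edges lie in $G_0$ (a \emph{main} cell), or all lie in $X$ (a \emph{reserve} cell). Its \emph{footprint} consists of its edges and the element $F$ of $P$. Its two \emph{states} are the images of the decompositions from Lemma~\ref{lem:absorber}.
\end{itemize}
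All states are safe.

We next give each cell a weight. The \emph{load} of an element of $P\cup X$ under a family of cells is the total weight of those whose footprints contain it. Let $\nu_F$ be the number of non-roots in the absorber for $F$. All but an $o(1)$ proportion of the maps of these vertices to $V\cup C$ give main cells. Give these cells equal weights summing to $1$, so that each has weight $\Theta(n^{-\nu_F})$. Give each reserve cell for $F$ the weight $pn^{-\nu_F}$, and each reserve block cell the weight $pn^{1-q}$. The remaining weights come from the following claim, a version of the regularity boosting of Glock, K\"uhn, Lo, and Osthus \cite{GKLO}. It is proved in Appendix~\ref{app}.

\begin{restatable}{claim}{boostclaim}\label{clm:boost}
The main block cells can be given weights $\Theta(n^{1-q})$ so that every element of $P$ has load $1+O(n^{-1/3})$ under the main cells.
\end{restatable}

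\begin{claim}\label{clm:weight}
Let $i\in\{0,1,2\}$ and let $U$ be a set of at least $i+2$ vertices. The cells that contain $U$, with at least $i$ vertices of $U$ as non-roots, have total weight $O(n^{-i})$. The reserve cells among them have total weight $O(pn^{-i})$.
\end{claim}

\begin{proof}[Proof of Claim]
Block cells contribute $O(n^{2-|U|})$. By (P2), there are $O(n^{\max\{2-\rho,0\}})$ pieces containing exactly $\rho$ vertices of $U$, and each contributes $O(n^{\rho-|U|})$. The product is $O(n^{2-|U|})$ if $\rho\le2$. If $\rho>2$ it is $O(n^{-i})$, because we count only cells with $|U|-\rho\ge i$. Reserve cells carry an additional factor $p$.
\end{proof}

A \emph{conflict} is a set of at least two cells with disjoint footprints for which, after choosing a state of each cell, there is a short alternating cycle with the following property: each of its members is supplied by $\cE$ or by one of these states, and every cell supplies at least one.

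\begin{claim}\label{clm:conflicts}
Let $1\le i<s\le g$, and fix $i$ cells. Sum, over all conflicts of size $s$ containing them, the product of the weights of the other $s-i$ cells. This sum is $O(1)$. If $i\ge2$ or $s=2$, it is $O(1/n)$.
\end{claim}

\begin{proof}[Proof of Claim]
Call the other $s-i$ cells \emph{free}. Choose a witnessing cycle for each conflict. At the cost of a constant factor, we fix its length and the pattern recording which positions are supplied by which cell or by $\cE$. We also fix the colour $a$ of one block supplied by a fixed cell, for which there are $O(1)$ choices. Let $b$ be the other colour.

A \emph{segment} is a maximal run of consecutive blocks supplied by one cell. A block cell has just one segment, and an absorber cell has no close pair. Hence
\begin{equation}\label{eq:separate}
\text{two segments of one cell are never separated by members of $\cE$ alone.}
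\end{equation}
Deleting the blocks of the fixed cells from the cycle leaves runs that we call \emph{gaps}.

Suppose for now that $b$ is fixed. We go through the gaps one after another and sum over the free cells in order of first appearance. When we reach a cell, call an end of one of its segments \emph{anchored} if, walking from that end away from the segment, the first member outside $\cE$ comes from a fixed or previously chosen cell. An anchored end is equal or close to a vertex of that cell, so it has $O(1)$ possibilities. Claim~\ref{clm:weight} now bounds the total weight of the choices for the current cell, as follows.
\begin{enumerate}[label=(\roman*)]
\item The weight is always $O(1)$. Indeed, the start of the cell's first segment is anchored, and the cell contains $a$ or $b$.
\item If some segment has both ends anchored, the weight is $O(1/n)$. Indeed, its ends and colours form a set of at least three vertices, which by (S2) are not all roots.
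\item If two segments have both ends anchored, the weight is $O(1/n^2)$. Indeed, their ends and colours form a set of at least five vertices, and each segment contributes a non-root. If there were only one non-root in total, it would be a colour used on both segments, contrary to (S2).
\end{enumerate}
By \eqref{eq:separate}, (ii) applies to the last cell chosen within any gap. So the sum for fixed $b$ is $O(1/n)$, and the whole sum is $O(1)$.

Now assume that $i\ge2$ or $s=2$. If $b$ is the colour of a block supplied by a fixed cell, or of a member of $\cE$ next to such a block, then $b$ has $O(1)$ possibilities and we are done. Otherwise all blocks supplied by fixed cells have colour $a$, and every gap begins and ends with a block of colour $b$ from a free cell. In particular, there are at least $i$ gaps.

Suppose that there are at least two gaps. Treat first a gap in which the fewest distinct cells occur. If the second gap contains a cell absent from the first, then (ii) applies to two different cells. If not, the two gaps contain the same cells, and by \eqref{eq:separate}, (iii) applies to the last one chosen. Either way the sum for fixed $b$ is $O(1/n^2)$, which suffices.

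Finally, suppose that there is one gap. Then $i=1$ and $s=2$. By \eqref{eq:separate} the gap is a single segment, and it contains at least two blocks of colour $b$. Its ends $x,y$ lie in the fixed cell. The free cell contains $x,y,a$, and by (S2) these are not all roots. Claim~\ref{clm:weight} applied to $\{x,y,a\}$ gives $O(1/n)$, with no need to sum over $b$.
\end{proof}

For each cell of weight $w$, take $\lfloor(1-n^{-0.3})dw\rfloor$ copies of its footprint, and enlarge each copy to size $\kappa$ with dummy vertices that are used nowhere else. The copies of main cells form $\cH_1$, and those of reserve cells form $\cH_2$. Let $\cC$ consist of all sets obtained from a conflict by choosing one copy of each cell. We check the hypotheses of Theorem~\ref{thm:DP}.

Main cells have weight $\Omega(n^{-m})$, so rounding changes their multiplicities by a factor $1-O(1/n)$. Thus (H1) follows from Claim~\ref{clm:boost}.

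To build a reserve cell covering a given element of $P$, choose its remaining vertices one at a time in common neighbourhoods in $X$, avoiding all vertices equal or close to earlier ones. There are $\Omega(p^mn)$ choices at each step. So every element of $P$ has reserve load $\Omega(p^{m^2+1})=\Omega(n^{-\alpha/2})$. Every edge of $X$ has reserve load $O(p)$ by Claim~\ref{clm:weight}. Since $dw\ge pn$ for each reserve cell, rounding is again negligible, and (H2) follows.

Two edges in one footprint span at least three vertices, including a non-root. So the cells using two given edges have total weight $O(1/n)$ by Claim~\ref{clm:weight}. The cells for a given piece that use a given edge also have total weight $O(1/n)$, since that edge has a non-root end. This proves (H3). Conditions (C1)--(C3) follow on multiplying the bounds of Claim~\ref{clm:conflicts} by $d^{s-i}$.

Theorem~\ref{thm:DP} now gives a set of cells that contains no conflict and whose footprints are disjoint and cover $P$. In particular, it contains exactly one absorber cell for each piece. Let $L$ be the set of unused edges of $X$. It is obtained from $G$ by removing $Y$, some blocks and some absorbers, so it is divisible. By (P3), write $L\cup Y$ as an edge-disjoint union of pieces. For each piece in this union, take the state that decomposes the piece together with its absorber. For every other piece, take the state that decomposes the absorber alone. Together with the chosen block cells, these states form a decomposition $\cD$ of $G$.

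Suppose that $\cD\cup\cE$ has a short alternating cycle. By (II) and the absence of conflicts, it uses exactly one cell. If this is a block cell, then its colour and its two joints are pairwise close, which is impossible. If it is an absorber cell, then by (S1) the cycle contains a member of $\cE$. The ends of a maximal run of such members are then close vertices of the cell, which is also impossible.
\end{proof}

\section{Proofs of Theorem \ref{thm:exact} and Corollary \ref{cor:exact}}\label{sec:exact}

\exactthm*

\begin{proof}
Part (a) follows from \eqref{eq:roundup}, and part (b) from Claim~\ref{clm:colouring}. For (c), by Theorem~\ref{thm:main} it is enough to rule out a $(C_k,3)$-colouring with $R$ colours. Suppose that one exists. Summing Theorem~\ref{thm:FS} over the colours gives $n(n-1)\le R\big((q-1)n-u(q-u)\big)$, and hence
\begin{equation}\label{eq:count}
tn\ge Ru(q-u)\ge Rt(q-1)=t(n-1+t).
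\end{equation}
Since $u\ge1$, the first inequality excludes $t=0$. Therefore $t=1$ and equality holds throughout \eqref{eq:count}. As $u>t$, this forces $u=q-1\ge2$. Moreover, every colour class is extremal in Theorem~\ref{thm:FS}.

If $q\ge4$, every colour class has maximum degree $q-1$ and an isolated vertex. A vertex that is isolated in some colour then has total degree at most $(R-1)(q-1)=n-q+1<n-1$, a contradiction.

Now let $q=3$, so that $n=2R$ and $n\equiv1\pmod3$. Each colour class has $n-1$ edges, and its components are triangles and stars. It therefore consists of triangles and a single star $K_{1,s}$, where $s\ge0$ is a multiple of $3$. Call the edges of these stars \emph{star edges}. Two leaves of one star cannot lie together in a monochromatic triangle, and cannot both be leaves of a second star, since either would give a $4$-cycle with two colours. So the pairs of leaves are distinct star edges, and summing over the stars gives $\sum\binom s2\le\sum s$. It follows that every $s$ is $0$ or $3$, and that the star edges are exactly the pairs of leaves. Thus the star edges decompose into triangles, and hence so does $K_n$. This is impossible, as $n-1$ is odd.
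\end{proof}

\exactcor*

\begin{proof}
The value $(n-1)/(k-2)$ is an integer exactly when $t=0$. In that case, Theorem~\ref{thm:exact}(a) and (c) show that it is attained exactly when $u=0$. The conditions $t=u=0$ are equivalent to the stated congruence. For $k=4$ we have $R=\lfloor n/2\rfloor$. The residues $0,2,3$ modulo $6$ give $(t,u)=(1,0),(1,1),(0,0)$, which fall under (a). The residues $1,4,5$ give $(0,2),(1,2),(0,1)$, which fall under (c).
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

We have not decided between $R$ and $R+1$ in the residue classes omitted from Theorem~\ref{thm:exact}. The first open case is $k=5$ with $n\equiv5\pmod{12}$. For colourings whose monochromatic components are cliques, Lemma~\ref{lem:complete} reduces the problem to placing $O(n)$ partial blocks with suitable sums of defects. The main missing step is to show that other components are of no help.

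\begin{question}
Let $k$ be fixed and $n$ large. In a $(C_k,3)$-colouring of $K_n$ with $\lceil\frac{n-1}{k-2}\rceil$ colours, must every monochromatic component be a clique?
\end{question}

In every case that we have settled, the answer does not depend on $\ell$. However, our proof gives no explicit bound on $n$ in terms of $\ell$.

\begin{question}
For fixed $k\ge4$, how quickly may $\ell$ grow with $n$ while $r(K_n,C_{[k,\ell]},3)=n/(k-2)+O(1)$ remains true?
\end{question}

\appendix
\section{Details for the weights}\label{app}

We keep the notation of Subsection~\ref{sub:proof}.

\boostclaim*

\begin{proof}
Each piece already has main load $1$, so only the edges need attention. Extend real functions on $G_0$ by zero to $K$, and write $\|\cdot\|$ for the maximum norm. The \emph{imbalance} of such a function $f$ at a point $v$ is
\[
\sum_{x\in V\setminus\{v\}}f(vx)-(q-1)\sum_{c\in C}f(vc),
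\]
and $f$ is \emph{balanced} if all its imbalances vanish. The indicator function of a divisible graph is balanced.

Let $\lambda(e)$ be the load of $e\in G_0$ under the main absorber cells. Absorbers are divisible, so $\lambda$ is balanced. A piece containing both ends of $e$ contributes nothing to $\lambda(e)$, a piece containing one end contributes $O(1/n)$, and any other piece contributes $O(1/n^2)$. Thus $\|\lambda\|=o(1)$ by (P2). Since $G$ and $Y$ are divisible, the function $1-\lambda$ on $G_0$ has imbalance $-\chi_v(X)=O(n^{2/3})$ at $v$. For each $v$, change its values by $O(n^{-1/3})$ on the $\Omega(n)$ edges of $G_0$ from $v$ to $C$, so as to obtain a balanced function $\phi$.

Let $\cQ$ be the set of main block cells. For $w\colon\cQ\to\mathbb R$, the function $\partial w(e):=\sum_{Q\supseteq e}w(Q)$ is balanced. It suffices to find $w=\Theta(n^{1-q})$ with $\partial w=\phi$. Put $\theta:=n^{q-1}/(q-1)!$. Every edge of $G_0$ lies in $(1+o(1))\theta$ blocks of $K$, and all but $o(\theta)$ of them belong to $\cQ$.

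For a balanced $f$ and $x\in V\cup C$, let $f_x:=\frac1n\sum_{v\in V\setminus\{x\}}f(xv)$ and $\bar f:=\frac1n\sum_{v\in V}f_v$. For each block $Q$, define
\[
(Tf)(Q):=\frac1\theta\left(\sum_{e\subseteq Q}f(e)-(q-1)\sum_{x\in Q}f_x+\binom q2\bar f\right).
\]
Then $\|Tf\|=O(\|f\|/\theta)$. Since $f$ is balanced and $(q-1)R=n+O(1)$, the averages of $f(vc)$ and of $f_c$ over $c\in C$ are $f_v$ and $\bar f$, respectively, up to an error $O(\|f\|/n)$. So, up to the same error, the average of $\theta\,(Tf)(Q)$ over the blocks $Q$ of $K$ containing an edge $xy\in G_0$ is
\[
f(xy)+(q-1)(f_x+f_y)+\binom{q-1}2\bar f-(q-1)\big(f_x+f_y+(q-1)\bar f\big)+\binom q2\bar f=f(xy).
\]
Restricting $Tf$ to $\cQ$, we conclude that $\|f-\partial Tf\|\le\|f\|/2$ for large $n$.

Let $w_0$ be the constant function $1/\theta$ on $\cQ$. Put $f^{(0)}:=\phi-\partial w_0$ and $f^{(i+1)}:=f^{(i)}-\partial Tf^{(i)}$. These functions are balanced, $\|f^{(0)}\|=o(1)$, and $\|f^{(i)}\|\le2^{-i}\|f^{(0)}\|$. Hence $w:=w_0+\sum_{i\ge0}Tf^{(i)}$ satisfies $\partial w=\phi$, and all its values are $(1+o(1))/\theta$.
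\end{proof}

\end{document}
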